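\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\At}{\widetilde{A}_2}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title[The sharp Haagerup inequality for $\widetilde{A}_2$-buildings]{The sharp Haagerup inequality for $\widetilde{A}_2$-buildings: the Ramagge--Robertson--Steger conjecture and the degree of rapid decay}
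\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The first Haagerup inequality for irreducible buildings of higher rank was proved in 1998 by Ramagge, Robertson and Steger \cite{RRS}. They conjectured that if a group acts freely and by type rotating automorphisms on the vertices of an $\widetilde{A}_2$-building, then every function $f$ supported on elements of shape $(m,n)$ satisfies $\Vert f \Vert \leq \frac{1}{2}(m+1)(n+1)(m+n+2) \Vert f \Vert_2$. We prove this conjecture. The constant is optimal for every shape, and the inequality extends to actions with bounded stabilizers on products of $\widetilde{A}_2$-buildings and trees. As a consequence we determine the degree of rapid decay of cocompact lattices on such products. For cocompact lattices in $\mathrm{PGL}_3$ over a non-archimedean local field it equals $4$.
\end{abstract}

\maketitle

\section*{Introduction}

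In \cite{Haagerup} Haagerup showed that a function $f$ on a free group which is supported on words of length $n$ satisfies $\Vert f \Vert \leq (n+1) \Vert f \Vert_2$, where $\Vert f \Vert$ is the norm in the reduced group C$^\ast$-algebra. Groups which admit such an estimate with some polynomial in place of $n+1$ are said to have the rapid decay property \cite{Jolissaint}. The property is known for many groups. It is a finer problem to find the best polynomial, or even its degree, see \cite{Nica}.

In higher rank the tree of the free group is replaced by an affine building. In a building of type $\At$, such as the Bruhat--Tits building of $\mathrm{PGL}_3(\mathbb{Q}_p)$, two vertices $x,y$ span a parallelogram whose side lengths form the \emph{shape} $\sigma(x,y) = (m,n)$. If a group $\Gamma$ acts by type rotating automorphisms and $o$ is a base vertex, then the shape of $\gamma \in \Gamma$ is $\sigma(o, \gamma o)$. Put
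\begin{equation}\label{Eqn=D}
D(m,n) := \tfrac{1}{2}(m+1)(n+1)(m+n+2).
\end{equation}

\begin{theorem}[Ramagge--Robertson--Steger \cite{RRS}]\label{Thm=RRS}
Let $\Gamma$ act by type rotating automorphisms on an $\At$-building, freely on its vertices. If $f \in \C[\Gamma]$ is supported on elements of shape $(m,n)$, then
\[
\Vert f \Vert \leq D(m,n) \sqrt{\max(m,n)+1} \, \Vert f \Vert_2.
\]
\end{theorem}

The method behind this theorem was adapted by Lafforgue \cite{Lafforgue} to cocompact lattices in $\mathrm{SL}_3(\mathbb{R})$ and $\mathrm{SL}_3(\C)$, and to products by Chatterji \cite{Chatterji} and Talbi \cite{Talbi}. Ramagge, Robertson and Steger conjectured that the square root in Theorem \ref{Thm=RRS} can be omitted. Recently Boyer and Nguyen \cite{BoyerNguyen} verified the conjectured bound for simply transitive actions and functions which are constant on the elements of shape $(m,n)$. For general functions, and cocompact actions with vertex stabilizers of order at most $K$, they obtained the constant $\sqrt{K} D(m,n) \sqrt{m+n+1}$. Our main result proves the conjecture in full.

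\begin{theorem}\label{Thm=Main}
Let $\Gamma$ act by type rotating automorphisms on an $\At$-building, with vertex stabilizers of order at most $K$. If $f \in \C[\Gamma]$ is supported on elements of shape $(m,n)$, then
\[
\Vert f \Vert \leq \sqrt{K} \, D(m,n) \, \Vert f \Vert_2.
\]
For free actions ($K=1$) there is no shape $(m,n)$ for which $D(m,n)$ can be replaced by a smaller constant independent of the group and the building.
\end{theorem}

The action need not be cocompact, and the building need not be thick, locally finite or of algebraic origin. The inequality also holds on finite products of $\At$-buildings and trees, with the product of the corresponding polynomials, see Theorem \ref{Thm=Product}.

As in \cite{RRS}, we split the convolution operator into $D(m,n)$ pieces according to the way in which a parallelogram is folded. We also use the idea from \cite{RRS} that two triangles with a common side give rise to a diamond. The additional square root in \cite{RRS} and \cite{BoyerNguyen} comes from the possible sizes of this diamond, when each piece is estimated separately. We do not improve the bound on the individual pieces. Instead we estimate the square function of all pieces together. Diamonds of the same size which arise from different pieces can then be treated in a single sum, and exactly $D(m,n)$ such sums remain.

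\vspace{0.3cm}

Following Nica \cite{Nica}, the \emph{degree of rapid decay} of a finitely generated group is the infimum of all $s \geq 0$ for which the operator norm is dominated by a multiple of the Sobolev norm
\[
\Vert f \Vert_{2,s} := \Big( \sum_{\gamma \in \Gamma} \vert f(\gamma) \vert^2 (1 + \vert \gamma \vert)^{2s} \Big)^{1/2},
\]
where $\vert \cdot \vert$ is a word length. For cocompact lattices on thick $\At$-buildings Theorem \ref{Thm=RRS} gives the upper bound $9/2$, whereas radial functions give the lower bound $4$. Our inequality closes this gap.

\begin{theorem}\label{Thm=Degree}
Let $\Gamma$ act properly, cocompactly and preserving shapes on a product of $n_1$ regular trees of finite valency at least $3$ and $n_2$ thick locally finite $\At$-buildings, where $n_1 + n_2 \geq 1$. Put $s_0 := \frac{3}{2} n_1 + 4 n_2$. Then:
\begin{enumerate}[label=(\roman*)]
\item The supremum of $\Vert f \Vert / \Vert f \Vert_2$ over the non-zero functions supported on the ball of radius $r \geq 1$ lies between two positive multiples of $r^{s_0}$;
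\item For $s \geq 0$ there exists a constant $C$ with $\Vert f \Vert \leq C \Vert f \Vert_{2,s}$ for all $f \in \C[\Gamma]$ if and only if $s > s_0$.
\end{enumerate}
In particular, the degree of rapid decay of $\Gamma$ equals $s_0$.
\end{theorem}

\subsection*{\normalfont \emph{Structure}}
Section \ref{Sect=Prelim} fixes notation and collects the standard facts on buildings that we use. Section \ref{Sect=Folding} contains the geometric part of the proof. In Section \ref{Sect=Square} we prove the square function estimate and deduce the inequality of Theorem \ref{Thm=Main}. In Section \ref{Sect=Optimal} we compare it with the known norms of radial operators, which gives the optimality of the constant as well as Theorem \ref{Thm=Degree}.

\section{Preliminaries and notation}\label{Sect=Prelim}

\subsection{General notation}
We write $\N := \{0,1,2,\ldots\}$. Groups are discrete. For $f \in \C[\Gamma]$ we denote by $\Vert f \Vert_2$ its $\ell^2$-norm and by $\Vert f \Vert$ its norm in the regular representation. Equivalently, $\Vert f \Vert$ is the operator norm of the matrix $(f(g^{-1}h))_{g,h \in \Gamma}$.

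\subsection{Sums over orbits}
Let $Z$ be a $\Gamma$-set with finite stabilizers $\Gamma_z$. For a $\Gamma$-invariant function $\varphi: Z \rightarrow [0,\infty]$ put
\[
\int_Z \varphi := \sum_{z \in \Gamma \backslash Z} \frac{\varphi(z)}{\vert \Gamma_z \vert},
\]
where the sum runs over representatives of the orbits. In particular,
\begin{equation}\label{Eqn=Pointwise}
\varphi(z) \leq \vert \Gamma_z \vert \int_Z \varphi, \qquad z \in Z.
\end{equation}
We shall use the following well-known form of double counting.

\begin{lemma}\label{Lem=Fubini}
Let $\pi: Z \rightarrow Z'$ be an equivariant map between $\Gamma$-sets with finite stabilizers and let $\varphi: Z \rightarrow [0,\infty]$ be invariant. Put $\varphi'(z') := \sum_{z \in \pi^{-1}(z')} \varphi(z)$. Then $\int_Z \varphi = \int_{Z'} \varphi'$.
\end{lemma}
\begin{proof}
The $\Gamma$-orbits in $Z$ above the orbit of $z'$ correspond to the $\Gamma_{z'}$-orbits in $\pi^{-1}(z')$, and the $\Gamma_{z'}$-orbit of $z \in \pi^{-1}(z')$ has $\vert \Gamma_{z'} \vert / \vert \Gamma_z \vert$ elements.
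\end{proof}

\subsection{Buildings of type $\At$}
Our reference for buildings is \cite{AB}. Let $X$ be a building of type $\At$, with its complete system of apartments. Let $V$ be its vertex set and let $d$ be the graph distance on $V$. A {\bf geodesic} is a shortest edge path. Every vertex has a type in $\Z/3\Z$. For adjacent vertices we write $v \rightarrow w$ if the type of $w$ is the type of $v$ plus $1$. An automorphism is {\bf type rotating} if it preserves these arrows. We need the following standard facts.
\begin{enumerate}[label=(B\arabic*)]
\item\label{Item=B1} Any two simplices lie in a common apartment.
\item\label{Item=B2} For a chamber $C$ of an apartment $\Sigma$ there is a type preserving simplicial retraction $\rho_{\Sigma,C}: X \rightarrow \Sigma$ which is injective on every apartment containing $C$.
\item\label{Item=B3} The link of a vertex is a generalized triangle. In particular it has no cycle of length $4$.
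\end{enumerate}

The model apartment has vertex set $\Z^2$, where $e_1 = (1,0)$ and $e_2 = (0,1)$ are unit vectors at angle $\pi/3$. Its arrows are given by
\begin{equation}\label{Eqn=Arrows}
v \rightarrow w \quad \Longleftrightarrow \quad w - v \in \{ e_1, \; e_2 - e_1, \; -e_2 \}.
\end{equation}
A {\bf chart} on an apartment is an arrow preserving identification with the model. If an apartment contains the vertices $x$ and $y$, then it has a chart in which $x = 0$ and $y = (m,n) \in \N^2$. The pair $\sigma(x,y) := (m,n)$ does not depend on the choices and is called the {\bf shape}, see \cite[Section 1.2]{RRS}. It is preserved by type rotating automorphisms. We write
\[
(m,n)^\ast := (n,m), \qquad \vert (m,n) \vert := m+n.
\]
Then $\sigma(y,x) = \sigma(x,y)^\ast$. By \ref{Item=B2} apartments are isometrically embedded, so $d(x,y) = \vert \sigma(x,y) \vert$. A shape is called {\bf singular} if it has the form $t e_i$ with $t \in \N$ and $i \in \{1,2\}$.

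The next two lemmas are known, compare \cite[Lemma 1.4 and the proof of Lemma 3.2]{RRS}. We include their short proofs.

\begin{lemma}\label{Lem=Factor}
A geodesic from $x$ to $y$ lies in every apartment containing $x$ and $y$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item\label{Item=Add} If $x = x_0, x_1, \ldots, x_k = y$ lie in this order on a geodesic, then $\sigma(x,y) = \sum_{j=1}^k \sigma(x_{j-1}, x_j)$;
\item\label{Item=Unique} If $\sigma(x,y) = \lambda_1 + \cdots + \lambda_k$ for shapes $\lambda_j$, then there is exactly one sequence $x = x_0, x_1, \ldots, x_k = y$ with $\sigma(x_{j-1}, x_j) = \lambda_j$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
In the model apartment a geodesic from $0$ to a point of $\N^2$ only uses the steps $e_1$ and $e_2$. So within an apartment a vertex $v$ has at most one neighbour of each type which is closer than $v$ to a given vertex.

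Let $\Sigma$ be an apartment containing $v$ and $y$, and let $z \in V$ be a neighbour of $v$ with $d(z,y) < d(v,y)$. For every chamber $C$ of $\Sigma$ the vertex $\rho_{\Sigma,C}(z)$ is a neighbour of $v$ in $\Sigma$ which has the type of $z$ and is closer to $y$. It is therefore a vertex $z_0$ that does not depend on $C$. Choose $C$ containing $z_0$. By \ref{Item=B1} and \ref{Item=B2} we get $z = z_0 \in \Sigma$. The first statement follows by induction along the geodesic.

Now take a chart with $x = 0$ and $y = \sigma(x,y)$. If $x_0, \ldots, x_k$ lie in this order on a geodesic, then $x_j - x_{j-1} \in \N^2$ and hence $x_j - x_{j-1} = \sigma(x_{j-1}, x_j)$. This gives \ref{Item=Add}. In \ref{Item=Unique} the distances add up to $d(x,y)$, so such a sequence lies on a geodesic. Thus $x_j = \lambda_1 + \cdots + \lambda_j$ is the unique solution.
\end{proof}

In particular, if $\sigma(x,y)$ is singular then there is only one geodesic from $x$ to $y$, and all its arrows point in the same direction.

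\begin{lemma}\label{Lem=Branch}
Let $r \geq 1$ and $\sigma(x,w) = \sigma(y,w) = r e_i$. Suppose that the geodesics from $x$ to $w$ and from $y$ to $w$ have different last edges. Then $\sigma(x,y) = (r,r)$.
\end{lemma}
\begin{proof}
Replacing all types by their negatives exchanges the two coordinates of $\sigma$, so we may assume that $i = 1$. Write the second geodesic as $y = u_r \rightarrow \cdots \rightarrow u_1 \rightarrow u_0 = w$. We show by induction that $\sigma(x,u_k) = (r,k)$. Assume that this holds up to some $k < r$. Take an apartment containing $x$ and the edge $\{u_k, u_{k+1}\}$, and a chart with $x = 0$ and $u_k = (r,k)$. By \eqref{Eqn=Arrows},
\[
u_{k+1} \in \{ (r-1,k), \; (r+1,k-1), \; (r,k+1) \}.
\]
If $k = 0$ then the first option is excluded by assumption. The other two are exchanged by the arrow preserving reflection in $\mathbb{R} e_1$, so both give $\sigma(x,u_1) = (r,1)$. If $k \geq 1$ then $u_{k-1}$ lies on a geodesic from $x$ to $u_k$, so $u_{k-1} = (r,k-1)$ by Lemma \ref{Lem=Factor}. The first two options are adjacent to this vertex, whereas $d(u_{k-1}, u_{k+1}) = 2$. Hence $u_{k+1} = (r,k+1)$.
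\end{proof}

\subsection{Sectors}
Two sectors are equivalent if they contain a common subsector. We fix an equivalence class $\omega$. Every vertex $x$ is the base of a unique sector in $\omega$, and every simplex lies in an apartment which contains a sector in $\omega$, see \cite[Chapter 11]{AB}. For $\mu \in \N^2$ let $p_\mu x$ be the vertex of the sector in $\omega$ based at $x$ for which
\[
\sigma(x, p_\mu x) = \mu.
\]
We abbreviate $p_i := p_{e_i}$. An apartment containing a sector in $\omega$ has a chart in which $p_\mu x = x + \mu$ for all its vertices $x$ and all $\mu$. It follows that $p_\mu p_\nu = p_{\mu + \nu}$ and that $p_\mu$ maps edges to edges. In particular,
\begin{equation}\label{Eqn=Lipschitz}
d(p_\mu x, p_\mu y) \leq d(x,y), \qquad x,y \in V.
\end{equation}
Further, by \eqref{Eqn=Arrows} every edge $v \rightarrow w$ satisfies one of the relations
\begin{equation}\label{Eqn=Three}
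w = p_1 v, \qquad p_1 w = p_2 v, \qquad p_2 w = v.
\end{equation}
In the second case we call the edge {\bf level}. Then $v$, $w$ and $p_1 w = p_2 v$ are the vertices of a chamber.

\subsection{Trees and products}\label{Sect=Products}
All trees are assumed to have at least one end, and we fix such an end $\omega$. The shape of a pair of vertices is its distance $n \in \N$. We put $n^\ast := n$, $\vert n \vert := n$ and $D(n) := n+1$, and only the shape $0$ is called singular. The map $p_n$ moves a vertex $n$ steps towards $\omega$.

Now let $X$ be a finite product of $\At$-buildings and trees. Its vertex set $V$ is the product of the vertex sets. Its set of shapes $\Lambda$ is the corresponding product of copies of $\N^2$ and $\N$, ordered coordinatewise. We define $\sigma$, $\lambda^\ast$, $p_\mu$ and singular shapes factor by factor, and we put
\[
\vert \lambda \vert := \sum_j \vert \lambda_j \vert, \qquad D(\lambda) := \prod_j D(\lambda_j), \qquad \lambda = (\lambda_j)_j \in \Lambda.
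\]
Again $d(x,y) := \vert \sigma(x,y) \vert$ is the graph distance. Lemma \ref{Lem=Factor} \ref{Item=Unique} is clear for trees and therefore holds for $X$. An action on $V$ is {\bf shape preserving} if it leaves $\sigma$ invariant. Such an action is not required to commute with the maps $p_\mu$.

\section{Foldings and diamonds}\label{Sect=Folding}

In this section we attach one of $D(\lambda)$ labels to every pair of vertices of shape $\lambda$, and we describe the triples $(x,x',y)$ for which $(x,y)$ and $(x',y)$ have the same label. The labels are a version of the foldings of \cite[Section 1.5]{RRS}, taken with respect to a class of sectors as in \cite{BoyerNguyen}. No group is involved yet.

\begin{lemma}\label{Lem=Folding}
Let $x,y$ be vertices of an $\At$-building. There exist shapes $\mu, \theta, \nu$ with $\theta$ singular and $\sigma(x,y) = \mu + \theta + \nu$, such that the vertices $a := p_\mu x$ and $b := p_{\nu^\ast} y$ satisfy $\sigma(a,b) = \theta$ and all edges of the geodesic from $a$ to $b$ are level.
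\end{lemma}
\begin{proof}
Consider the pairs $(a,b) = (p_\mu x, p_{\nu^\ast} y)$ with $\mu, \nu \in \N^2$ and
\begin{equation}\label{Eqn=Between}
d(x,a) + d(a,b) + d(b,y) = d(x,y).
\end{equation}
One of them is $(x,y)$. Choose one for which $d(a,b)$ is minimal and put $\theta := \sigma(a,b)$. Then $\sigma(x,y) = \mu + \theta + \nu$ by Lemma \ref{Lem=Factor}. The lemma follows from the next two claims.

\vspace{0.3cm}

\noindent {\bf Claim 1.} Let $v,w$ be consecutive vertices on any geodesic from $a$ to $b$. Then $w \neq p_j v$ and $v \neq p_j w$ for $j = 1,2$. Hence the edge between them is level.

\vspace{0.3cm}

\noindent {\it Proof of Claim 1.} If $w = p_j v$, then \eqref{Eqn=Lipschitz} gives
\[
d(p_j a, b) \leq d(p_j a, p_j v) + d(w,b) \leq d(a,v) + d(w,b) = d(a,b) - 1.
\]
Since $d(x, p_j a) = d(x,a) + 1$, the pair $(p_j a, b)$ satisfies \eqref{Eqn=Between} as well. This contradicts minimality. If $v = p_j w$, then the pair $(a, p_j b)$ gives a contradiction in the same way. The last statement follows from \eqref{Eqn=Three}.

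\vspace{0.3cm}

\noindent {\bf Claim 2.} The shape $\theta$ is singular.

\vspace{0.3cm}

\noindent {\it Proof of Claim 2.} Suppose that both coordinates of $\theta$ are positive. In a chart with $a = 0$ and $b = \theta$ put $v := e_1$ and $u := e_2$. Then $a \rightarrow v \rightarrow u \rightarrow a$ is a chamber, and both $v$ and $u$ lie on geodesics from $a$ to $b$. By Claim 1,
\[
v \neq p_1 a, \qquad u \neq p_2 a, \qquad p_1 v = p_2 a, \qquad p_1 a = p_2 u.
\]
So $\{a, v, p_2 a\}$ and $\{a, u, p_1 a\}$ are chambers, and so is $\{a, p_1 a, p_2 a\}$. The vertices $v$ and $p_1 a$ have a different type from $u$ and $p_2 a$. Thus $v, u, p_1 a, p_2 a$ are distinct and form a cycle of length $4$ in the link of $a$. This contradicts \ref{Item=B3}.
\end{proof}

From now on $X$ is a finite product of $\At$-buildings and trees. For $\lambda \in \Lambda$ define the set of {\bf labels}
\[
\cF(\lambda) := \{ (\mu, \theta) \in \Lambda \times \Lambda \mid \theta \text{ is singular and } \mu + \theta \leq \lambda \}.
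\]

\begin{lemma}\label{Lem=Count}
The set $\cF(\lambda)$ has $D(\lambda)$ elements.
\end{lemma}
\begin{proof}
Both numbers are multiplicative over the factors, and the case of a tree is clear. For a building and $\lambda = (m,n)$ we count the labels with $\theta = 0$, $\theta = t e_1$ and $\theta = t e_2$, $t \geq 1$, separately. This gives
\[
(m+1)(n+1) + \frac{m(m+1)}{2}(n+1) + (m+1)\frac{n(n+1)}{2} = D(m,n). \qedhere
\]
\end{proof}

\begin{definition}\label{Dfn=Diamond}
Let $\theta \in \Lambda$ be singular. A {\bf diamond} of size $\theta$ is a quadruple $(a,a',w,z) \in V^4$ such that
\[
\sigma(a,a') = \theta + \theta^\ast, \quad \sigma(a,w) = \sigma(a',w) = \theta, \quad \sigma(a,z) = \sigma(a',z) = \theta^\ast.
\]
We write $\cD_\theta$ for the set of these diamonds, and $\cD_\theta^\omega$ for the subset of those with $z = p_{\theta^\ast} a = p_{\theta^\ast} a'$.
\end{definition}

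For $\theta = 0$ the four vertices coincide. By Lemma \ref{Lem=Factor} \ref{Item=Unique},
\begin{equation}\label{Eqn=Determined}
\text{the map } \cD_\theta \rightarrow V^2: (a,a',w,z) \mapsto (a,a') \text{ is injective.}
\end{equation}
The following proposition is the geometric input for the next section.

\begin{proposition}\label{Prop=Labels}
Let $\lambda \in \Lambda$. One can assign a label $\ell(x,y) \in \cF(\lambda)$ to every pair with $\sigma(x,y) = \lambda$ such that the following holds. Whenever $\ell(x,y) = \ell(x',y)$, there exist $(\mu, \theta) \in \cF(\lambda)$ and $(a,a',w,z) \in \cD_\theta^\omega$ with
\begin{equation}\label{Eqn=Config}
a = p_\mu x, \qquad a' = p_\mu x', \qquad \sigma(w,y) = \lambda - \mu - \theta.
\end{equation}
\end{proposition}
\begin{proof}
All conditions are imposed factor by factor, so we may assume that $X$ has a single factor.

In a tree the geodesic from $x$ to $y$ first takes some number $\mu$ of steps towards $\omega$ and then moves away from $\omega$. Put $\ell(x,y) := (\mu, 0)$. If $(x',y)$ has the same label, then $p_\mu x = p_{\lambda - \mu} y = p_\mu x'$, and we take the diamond of size $0$ at this vertex.

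In a building choose for every pair a decomposition as in Lemma \ref{Lem=Folding}, and let its first two terms be the label. Suppose that $\ell(x,y) = \ell(x',y) = (\mu, t e_i)$. Put $\nu := \lambda - \mu - t e_i$ and
\[
a := p_\mu x, \qquad a' := p_\mu x', \qquad b := p_{\nu^\ast} y.
\]
The vertex $b$ is the same for both pairs. We thus have two geodesics
\[
a = v_0, v_1, \ldots, v_t = b \qquad \text{and} \qquad a' = v_0', v_1', \ldots, v_t' = b
\]
of shape $t e_i$, all of whose edges are level. Let $r$ be minimal with $v_r = v_r'$, and put
\[
\theta := r e_i, \qquad w := v_r, \qquad z := p_\theta w.
\]
Then $(\mu, \theta) \in \cF(\lambda)$ and $\sigma(a,w) = \sigma(a',w) = \theta$. We have $\sigma(a,a') = \theta + \theta^\ast$, trivially if $r = 0$ and by Lemma \ref{Lem=Branch} otherwise. For both values of $i$, the condition that the edges are level reads $p_{e_i} v_{k+1} = p_{e_i^\ast} v_k$. Since $p_1$ and $p_2$ commute, applying this for $k = 0, \ldots, r-1$ gives $z = p_{\theta^\ast} a$. Likewise $z = p_{\theta^\ast} a'$, so that $(a,a',w,z) \in \cD_\theta^\omega$. Finally, $x,a,w,y$ lie in this order on a geodesic, so $\sigma(w,y) = \lambda - \mu - \theta$ by Lemma \ref{Lem=Factor} \ref{Item=Add}.
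\end{proof}

\begin{example}
Let $X$ be an $\At$-building and $\lambda = e_1$. The labels $(e_1,0)$, $(0,e_1)$ and $(0,0)$ of an edge $x \rightarrow y$ correspond to the three cases in \eqref{Eqn=Three}. If $x \rightarrow y$ and $x' \rightarrow y$ are different level edges, then $(x,x',y,p_1 y)$ is a diamond of size $e_1$. If they are the same level edge, then the proof produces $(\mu,\theta) = (0,0)$, exactly as it does for the label $(0,0)$. So the pair $(\mu, \theta)$ in Proposition \ref{Prop=Labels} may differ from the common label.
\end{example}

\section{A square function estimate and the Haagerup inequality}\label{Sect=Square}

Throughout this section $X$ is a finite product of $\At$-buildings and trees, and $\Gamma$ acts on $V$ preserving shapes, with $\vert \Gamma_v \vert \leq K$ for all $v \in V$. Fix $\lambda \in \Lambda$ and a labelling $\ell$ as in Proposition \ref{Prop=Labels}.

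Let $F: V \times V \rightarrow [0,\infty)$ be invariant under the diagonal action of $\Gamma$ and supported on pairs of shape $\lambda$. Assume that
\[
\Vert F \Vert_{2} := \Big( \int_{V \times V} F^2 \Big)^{1/2} < \infty.
\]
For non-negative $\xi \in \ell^2(V)$ and $\kappa \in \cF(\lambda)$ put
\[
(T \xi)(y) := \sum_{x \in V} F(x,y) \xi(x), \qquad (T_\kappa \xi)(y) := \sum_{x: \, \ell(x,y) = \kappa} F(x,y) \xi(x).
\]
Then $T = \sum_{\kappa \in \cF(\lambda)} T_\kappa$. All sums below have non-negative terms and may be rearranged freely.

We first bound the contribution of one family of diamonds. For $(\mu, \theta) \in \cF(\lambda)$ put $\nu := \lambda - \mu - \theta$ and
\[
S_{\mu,\theta} := \sum_{(a,a',w,z) \in \cD_\theta^\omega} \; \sum_{y: \, \sigma(w,y) = \nu} \; \sum_{\substack{x: \, p_\mu x = a \\ x': \, p_\mu x' = a'}} F(x,y) F(x',y) \xi(x) \xi(x').
\]
The labelling does not occur in this expression.

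\begin{lemma}\label{Lem=Diamond}
For every $(\mu,\theta) \in \cF(\lambda)$ we have $S_{\mu,\theta} \leq K \Vert F \Vert_2^2 \Vert \xi \Vert_2^2$.
\end{lemma}
\begin{proof}
For vertices with $\sigma(a,w) = \theta$ define $G(a,w) \geq 0$ by
\[
G(a,w)^2 := \sum_{x: \, \sigma(x,a) = \mu} \; \sum_{y: \, \sigma(w,y) = \nu} F(x,y)^2.
\]
Further, define two functions on $V$ by
\[
M(w) := \sum_{a: \, \sigma(a,w) = \theta} G(a,w)^2, \qquad
H(z) := \sum_{\substack{a,a',w: \\ (a,a',w,z) \in \cD_\theta}} G(a,w)^2 G(a',w)^2.
\]
These definitions do not involve $\omega$, so $G$, $M$ and $H$ are $\Gamma$-invariant.

\vspace{0.3cm}

\noindent {\bf Claim.} For every $z \in V$ we have $H(z) \leq K^2 \Vert F \Vert_2^4$.

\vspace{0.3cm}

\noindent {\it Proof of the claim.} Let $Z$ be the $\Gamma$-set of quadruples $(x,a,w,y)$ whose successive shapes are $\mu, \theta, \nu$. By Lemma \ref{Lem=Factor} \ref{Item=Unique} every pair $(x,y)$ in the support of $F$ extends to exactly one element of $Z$. Apply Lemma \ref{Lem=Fubini} to the function $F(x,y)^2$ on $Z$, once for the projection onto $w$ and once for the projection onto $(x,y)$. We find
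\[
\int_V M = \Vert F \Vert_2^2,
\]
and hence $M \leq K \Vert F \Vert_2^2$ by \eqref{Eqn=Pointwise}.

Next apply Lemma \ref{Lem=Fubini} to the function $G(a,w)^2 G(a',w)^2$ on $\cD_\theta$, for the projections onto $z$ and onto $w$. By \eqref{Eqn=Determined} its sum over the diamonds with a given vertex $w$ is at most $M(w)^2$. Therefore
\[
\int_V H \leq \int_V M^2 \leq K \Vert F \Vert_2^4,
\]
and the claim follows from \eqref{Eqn=Pointwise}.

\vspace{0.3cm}

\noindent {\it Proof of the lemma.} Put $\eta(a) := ( \sum_{x: \, p_\mu x = a} \xi(x)^2 )^{1/2}$, so that $\Vert \eta \Vert_2 = \Vert \xi \Vert_2$. Since $p_\mu x = a$ implies $\sigma(x,a) = \mu$, the Cauchy--Schwarz inequality in $x$ gives
\[
\sum_{y: \, \sigma(w,y) = \nu} \Big( \sum_{x: \, p_\mu x = a} F(x,y) \xi(x) \Big)^2 \leq G(a,w)^2 \eta(a)^2
\]
whenever $\sigma(a,w) = \theta$. The Cauchy--Schwarz inequality in $y$ then yields
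\[
S_{\mu,\theta} \leq \sum_{(a,a',w,z) \in \cD_\theta^\omega} G(a,w) G(a',w) \eta(a) \eta(a').
\]
Fix $z$ and consider the terms with this last vertex. They belong to distinct pairs $(a,a')$ by \eqref{Eqn=Determined}, and $p_{\theta^\ast} a = p_{\theta^\ast} a' = z$. By the Cauchy--Schwarz inequality once more, their sum is at most
\[
H(z)^{1/2} \Big( \sum_{a,a' \in p_{\theta^\ast}^{-1}(z)} \eta(a)^2 \eta(a')^2 \Big)^{1/2} \leq K \Vert F \Vert_2^2 \sum_{a \in p_{\theta^\ast}^{-1}(z)} \eta(a)^2.
\]
The fibres of $p_{\theta^\ast}$ partition $V$, so summing over $z$ proves the lemma.
\end{proof}

\begin{proposition}[Square function estimate]\label{Prop=Square}
For every non-negative $\xi \in \ell^2(V)$,
\begin{equation}\label{Eqn=Square}
\sum_{\kappa \in \cF(\lambda)} \Vert T_\kappa \xi \Vert_2^2 \leq K D(\lambda) \Vert F \Vert_2^2 \Vert \xi \Vert_2^2.
\end{equation}
Consequently $T$ defines a bounded operator on $\ell^2(V)$ with $\Vert T \Vert \leq \sqrt{K} D(\lambda) \Vert F \Vert_2$.
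\end{proposition}
\begin{proof}
The left hand side of \eqref{Eqn=Square} equals
\[
\sum_{(x,x',y): \, \ell(x,y) = \ell(x',y)} F(x,y) F(x',y) \xi(x) \xi(x'),
\]
where every triple occurs only once. By Proposition \ref{Prop=Labels} each of these triples indexes a term of at least one of the sums $S_{\mu,\theta}$. So the left hand side is at most $\sum_{(\mu,\theta) \in \cF(\lambda)} S_{\mu,\theta}$, and \eqref{Eqn=Square} follows from Lemma \ref{Lem=Count} and Lemma \ref{Lem=Diamond}. Using Lemma \ref{Lem=Count} again,
\[
\Vert T \xi \Vert_2^2 \leq D(\lambda) \sum_{\kappa \in \cF(\lambda)} \Vert T_\kappa \xi \Vert_2^2 \leq K D(\lambda)^2 \Vert F \Vert_2^2 \Vert \xi \Vert_2^2.
\]
As $F \geq 0$, the bound for complex $\xi$ follows by passing to $\vert \xi \vert$.
\end{proof}

\begin{remark}
Let $X$ be a single building and $K = 1$. For one label $\kappa = (\mu, t e_i)$ the same argument gives
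\[
\Vert T_\kappa \xi \Vert_2^2 \leq \sum_{r=0}^t S_{\mu, r e_i} \leq (t+1) \Vert F \Vert_2^2 \Vert \xi \Vert_2^2.
\]
Together with the triangle inequality this leads to the constant of Theorem \ref{Thm=RRS}. The gain in \eqref{Eqn=Square} is that a single copy of $S_{\mu, r e_i}$ serves all labels $(\mu, t e_i)$ with $t \geq r$, because different labels contribute different triples.
\end{remark}

We can now prove the main inequality. For a single building it is the inequality of Theorem \ref{Thm=Main}.

\begin{theorem}[Sharp Haagerup inequality]\label{Thm=Product}
Let $\Gamma$ act on a finite product of $\At$-buildings and trees, preserving shapes and with vertex stabilizers of order at most $K$. Let $o \in V$ and $\lambda \in \Lambda$. If $f \in \C[\Gamma]$ is supported on $\{ \gamma \in \Gamma \mid \sigma(o, \gamma o) = \lambda \}$, then
\[
\Vert f \Vert \leq \sqrt{K} \, D(\lambda) \, \Vert f \Vert_2.
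\]
\end{theorem}
\begin{proof}
Define $F \geq 0$ by
\[
F(x,y)^2 := \sum_{g: \, go = x} \; \sum_{h: \, ho = y} \vert f(g^{-1} h) \vert^2.
\]
This kernel is $\Gamma$-invariant and supported on pairs of shape $\lambda$. Lemma \ref{Lem=Fubini}, applied to the map $\Gamma \times \Gamma \rightarrow V \times V: (g,h) \mapsto (go,ho)$, gives $\Vert F \Vert_2 = \Vert f \Vert_2$. For $\alpha \in \ell^2(\Gamma)$ put $\widehat{\alpha}(x) := ( \sum_{g: \, go = x} \vert \alpha(g) \vert^2 )^{1/2}$, so that $\Vert \widehat{\alpha} \Vert_2 = \Vert \alpha \Vert_2$. For $\alpha, \beta \in \ell^2(\Gamma)$ the Cauchy--Schwarz inequality and Proposition \ref{Prop=Square} give
\[
\begin{split}
\sum_{g,h \in \Gamma} \vert f(g^{-1}h) \alpha(g) \beta(h) \vert
& \leq \sum_{x,y \in V} F(x,y) \widehat{\alpha}(x) \widehat{\beta}(y) \\
& \leq \sqrt{K} D(\lambda) \Vert f \Vert_2 \Vert \alpha \Vert_2 \Vert \beta \Vert_2.
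\end{split}
\]
This is the required bound on the matrix $(f(g^{-1}h))_{g,h}$.
\end{proof}

\section{Optimality and the degree of rapid decay}\label{Sect=Optimal}

The lower bounds in this section come from radial functions and are consequences of classical spherical harmonic analysis. In the simply transitive case they are also used in \cite{BoyerNguyen} to show that the cubic degree of $D(m,n)$ cannot be lowered.

\subsection{Radial operators}
Let every factor of $X$ be either a thick locally finite $\At$-building or a regular tree of finite valency at least $3$. Let $A_\lambda$ be the operator on $\ell^2(V)$ whose matrix is the indicator function of the pairs of shape $\lambda$. Let $N_\lambda$ be the number of vertices $y$ with $\sigma(x,y) = \lambda$, which does not depend on $x$. The operators $A_\lambda$ generate a commutative C$^\ast$-algebra. For a single factor this algebra has a character $\chi$ given by the following formulas.

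\begin{itemize}
\item Let $X$ be an $\At$-building in which every edge lies in $q+1$ chambers, and put $t := 1/q$. By \cite{CM} (see also \cite{Parkinson}) we have $N_{(m,n)} \geq q^{2(m+n)}$ and
\[
\chi(A_{(m,n)}) = N_{(m,n)} \, q^{-(m+n)} \, \frac{R_t(m,n)}{(1+t)(1+t+t^2)},
\]
where
\[
\begin{split}
2 R_t(m,n) = {} & (1-t)^3 mn(m+n) + (1-t)^2 (1+t) (m^2 + 4mn + n^2) \\
& + 3 (1-t)(1+t)^2 (m+n) + 2(1+t)(1+t+t^2).
\end{split}
\]
This is Macdonald's spherical function at the trivial parameter.
\item Let $X$ be a regular tree of valency $q+1$. By \cite[Chapter II]{FN} we have $N_n \geq q^n$ and
\[
\chi(A_n) = N_n \, q^{-n/2} \Big( 1 + n \frac{q-1}{q+1} \Big).
\]
\end{itemize}

Note that $R_0 = D$, and that a term by term comparison gives $R_t \geq (1-t)^3 D$. So in both cases
\begin{equation}\label{Eqn=Lower}
\chi(A_\lambda) \geq c \, D(\lambda) N_\lambda^{1/2}, \qquad \lambda \in \Lambda,
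\end{equation}
with $c = 1/3$ for a tree, and for a building with
\[
c = c_q := \frac{(1-t)^3}{(1+t)(1+t+t^2)}.
\]
Taking the tensor product of these characters, we obtain \eqref{Eqn=Lower} for products as well, with a constant $c > 0$ depending only on $X$.

The next corollary completes the proof of Theorem \ref{Thm=Main}.

\begin{corollary}\label{Cor=Optimal}
Fix $(m,n) \in \N^2$. Consider all free, type rotating actions on the vertices of $\At$-buildings, and all non-zero $f \in \C[\Gamma]$ supported on elements of shape $(m,n)$. The supremum of $\Vert f \Vert / \Vert f \Vert_2$ equals $D(m,n)$.
\end{corollary}
\begin{proof}
The upper bound is Theorem \ref{Thm=Product}. By \cite{CMSZ}, for every prime power $q$ there is an $\At$-building with parameter $q$ and a type rotating group acting simply transitively on its vertices. Let $f$ be the indicator function of the elements of shape $(m,n)$. Then $\Vert f \Vert = \Vert A_{(m,n)} \Vert$ and $\Vert f \Vert_2^2 = N_{(m,n)}$. By \eqref{Eqn=Lower} we have $\Vert f \Vert \geq c_q D(m,n) \Vert f \Vert_2$, and $c_q \rightarrow 1$ as $q \rightarrow \infty$.
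\end{proof}

\subsection{Cocompact lattices}

\begin{proof}[Proof of Theorem \ref{Thm=Degree}]
Let $K$ be the maximal order of a vertex stabilizer and fix $o \in V$. By the \v{S}varc--Milnor lemma, $1 + d(o, \gamma o)$ is comparable to $1$ plus the word length of $\gamma$. We may therefore work with $\vert \gamma \vert := d(o, \gamma o)$. For $s \geq 0$ put
\[
W_s(r) := \sum_{\vert \lambda \vert \leq r} D(\lambda)^2 (1 + \vert \lambda \vert)^{-2s}.
\]
The function $D$ is a polynomial of degree $n_1 + 3 n_2$ in $n_1 + 2 n_2$ variables, with non-negative coefficients. So for large $r$ the sum of $D(\lambda)^2$ over $r/2 < \vert \lambda \vert \leq r$ is comparable to $r^{3 n_1 + 8 n_2} = r^{2 s_0}$. Summing over dyadic shells, we see that $W_0(r)$ is comparable to $r^{2 s_0}$ and that $W_s$ is bounded if and only if $s > s_0$.

Let $f$ be supported on the ball of radius $r$, and let $f_\lambda$ be its restriction to the elements of shape $\lambda$. Theorem \ref{Thm=Product} and the Cauchy--Schwarz inequality give
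\begin{equation}\label{Eqn=UpperDegree}
\Vert f \Vert \leq \sqrt{K} \sum_{\vert \lambda \vert \leq r} D(\lambda) \Vert f_\lambda \Vert_2 \leq \sqrt{K} \, W_s(r)^{1/2} \Vert f \Vert_{2,s}.
\end{equation}

For the converse consider the operator
\[
A := \sum_{\vert \lambda \vert \leq r} D(\lambda) N_\lambda^{-1/2} (1 + \vert \lambda \vert)^{-2s} A_\lambda.
\]
By \eqref{Eqn=Lower} we have $\Vert A \Vert \geq c W_s(r)$. Moreover, for every $x \in V$,
\begin{equation}\label{Eqn=Row}
\sum_{y \in V} A(x,y)^2 (1 + d(x,y))^{2s} = W_s(r).
\end{equation}
Let $o_1, \ldots, o_k$ be representatives of the $\Gamma$-orbits in $V$. These orbits turn $A$ into a $k \times k$ block matrix, so for some $i,j$ the block indexed by $\Gamma o_i \times \Gamma o_j$ has norm at least $\Vert A \Vert / k$. Put $f(\gamma) := A(o_i, \gamma o_j)$. The matrix $f(g^{-1}h) = A(g o_i, h o_j)$ contains this block as a submatrix, so
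\[
\Vert f \Vert \geq c W_s(r) / k.
\]
With $L := 2 \max_l d(o, o_l)$ we have $\vert \gamma \vert \leq d(o_i, \gamma o_j) + L$. Hence $f$ is supported on the ball of radius $r + L$. As the map $\gamma \mapsto \gamma o_j$ is at most $K$-to-one, \eqref{Eqn=Row} gives $\Vert f \Vert_{2,s}^2 \leq K (1+L)^{2s} W_s(r)$. Altogether,
\begin{equation}\label{Eqn=LowerDegree}
\Vert f \Vert \geq \frac{c}{k \sqrt{K} (1+L)^s} \, W_s(r)^{1/2} \Vert f \Vert_{2,s}.
\end{equation}
Statement (i) follows from \eqref{Eqn=UpperDegree} and \eqref{Eqn=LowerDegree} with $s = 0$. Statement (ii) follows by letting $r \rightarrow \infty$.
\end{proof}

\begin{example}
Let $\mathbb{K}$ and $\mathbb{L}$ be non-archimedean local fields. Every cocompact lattice in $\mathrm{PGL}_3(\mathbb{K})$ has degree of rapid decay $4$. The same holds for the groups of \cite{CMSZ}, including those which act on exotic buildings. A cocompact lattice in $\mathrm{PGL}_3(\mathbb{K}) \times \mathrm{PGL}_3(\mathbb{L})$, irreducible or not, has degree $8$.
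\end{example}

The numbers $n+1$ and $D(m,n)$ are the dimensions of the irreducible representations of $\mathrm{SL}_2(\C)$ and $\mathrm{SL}_3(\C)$ with highest weights $n$ and $(m,n)$. Our description of triples by diamonds is specific to type $\At$, so the following question is not covered by our proof.

\begin{question}
Let $\Gamma$ act freely and by type rotating automorphisms on the vertices of a building of type $\widetilde{A}_k$ with $k \geq 3$. Let $f \in \C[\Gamma]$ be supported on the elements whose shape is a given dominant weight $\lambda$. Is $\Vert f \Vert / \Vert f \Vert_2$ at most the dimension of the irreducible representation of $\mathrm{SL}_{k+1}(\C)$ with highest weight $\lambda$?
\end{question}

\end{document}
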